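\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Del}{Del}
\DeclareMathOperator{\vol}{vol}

\title{Intrinsic Delaunay Triangulations at Scale $m^{-O(m)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\M$ be a closed $m$-dimensional submanifold of Euclidean space with reach $\tau$. We show that every $\eps$-net with $\eps\le c^m m^{-m/4}\tau$ can be refined, perturbed or weighted so that its intrinsic, restricted and tangential Delaunay complexes coincide and triangulate $\M$. The simplices have thickness and relative protection at least $c^m m^{-m/2}$. Earlier guarantees were of the form $2^{-O(m^3)}$, or $2^{-O(m^2)}$ in the flat case. The intrinsic statement also holds for abstract Riemannian manifolds. For weights of relative amplitude $m^{-12}$ we prove that $m^{-\Theta(m)}$ is the optimal order of both the sampling radius and the protection. For displacements of that size we prove that no bound polynomial in $m$ is possible.
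\end{abstract}

\section{Introduction}

This paper asks how dense a sample of a closed $m$-manifold $\M$ must be before a small modification of it yields an intrinsic Delaunay triangulation, and how good the simplices can be made. Our concern is the dependence on $m$.

For surfaces, a dense generic sample is enough; see \cite{Sh26,Kh26} for recent bounds on the restricted complex. Boissonnat, Dyer and Ghosh \cite{BDG13a} showed that this fails for the intrinsic complex in dimension three. They also gave an algorithm that refines an $\eps$-net of a submanifold until its intrinsic, restricted and tangential Delaunay complexes agree and triangulate $\M$ \cite[Theorem 5.2]{BDG13a}. Their hypotheses force the ratio of $\eps$ to the reach to be $2^{-\Omega(m^3)}$, and the guaranteed thickness and protection are just as small. They later replaced refinement by perturbation and treated abstract manifolds \cite{BDG14,BDG18}. Weights serve the same purpose in \cite{CDEFT,BG14,BDGO}. The best dependence that we know of is the protection $2^{-O(m^2)}$, obtained on the flat torus in \cite{BDG15} by Moser--Tardos resampling, a method also used on submanifolds in \cite{AL22}. The exponent $m^2$ comes from a union bound over all simplices spanned by the $2^{O(m)}$ neighbours of a point.

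We reduce the exponent to $O(m\log m)$. First we replace the separate hypotheses of thickness, sparsity and protection by a single one, which we call a \emph{gap}. A gap $\delta\eps^2$ yields the triangulation and the equality of the three complexes as soon as $\eps\le10^{-3}\sqrt\delta\,\tau$, where $\tau$ is the reach (Theorem~\ref{thm:struct}). This condition does not involve $m$, and it is sharp up to the constant. We then show that displacements or weights of relative size $\rho$ can always produce
\[
\delta=(c\rho)^{m+1}m^{-m/2}
\]
(Theorem~\ref{thm:algo}). The analysis integrates over possible centres instead of summing over simplices, and it uses the fact that a Delaunay ball must be empty. Corollary~\ref{cor:refine} is the resulting improvement of the refinement theorem of \cite{BDG13a}.

Coxeter triangulations of $\R^m$ have protection polynomial in $1/m$ \cite{CKW20}, so one would like polynomial bounds here too. Theorem~\ref{thm:lower} shows that small modifications of a given net cannot deliver them. For $2^{-m}\le\rho\le m^{-12}$, weights cannot guarantee more than $\rho^{\Omega(m)}$, which matches our bound up to a constant factor in the exponent. Displacements cannot guarantee more than $\rho^{\Omega(\log m)}$. We do not determine the optimal order for displacements, nor for samples that may be chosen freely.

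Several ingredients are borrowed. The gap is a condition on the relaxed Delaunay complex of de Silva \cite{dS08}, which also appears in \cite{BDG15}. That protection gives stability and thickness is the theme of \cite{BDG13b}. Our homeomorphism is the barycentric map of \cite{DVW15}, and reading a complex in the chart at every point of $\M$ is close in spirit to \cite{AL22}. Exponential distributions were used to control near-ties in graph clustering in \cite{MPX13,MPVX15}. The obstruction uses deformed products of polygons \cite{AZ99}, and its staged cancellation resembles the differencing method of \cite{KK82}.

Section~\ref{sec:bg} fixes the notation and Section~\ref{sec:struct} proves the structural result. The algorithm is described in Section~\ref{sec:algo} and analysed in Section~\ref{sec:analysis}. The obstructions are in Appendix~\ref{app:lower}.

\section{Background}\label{sec:bg}

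\subsection{Manifolds and charts}

Throughout, $\M$ is a smooth closed connected manifold of dimension $m\ge2$, in one of two settings.
\begin{itemize}
\item[(R)] $\M$ is Riemannian, with sectional curvatures in $[-\tau^{-2},\tau^{-2}]$ and injectivity radius at least $\tau$. The only metric considered is the intrinsic one. We put $\phi_x=\exp_x^{-1}$.
\item[(S)] $\M\subset\R^N$ has reach at least $\tau$. We consider two metrics, the intrinsic one and the ambient one. The map $\phi_x$ is the orthogonal projection onto $T_x\M$, with the origin at $x$.
\end{itemize}
We identify $T_x\M$ isometrically with $\R^m$. Given a scale $\eps$, let $U_x\subset\M$ be the open ball of radius $10\eps$ about $x$, intrinsic in (R) and ambient in (S). The following standard estimates are derived in Appendix~\ref{app:charts}.

\begin{lem}[Charts]\label{lem:charts}
Let $\eps\le\tau/1000$ and $\xi=10^5\eps^2/\tau^2$. Then $\phi_x$ maps $U_x$ homeomorphically onto an open set lying between $B(0,9\eps)$ and $B(0,10\eps)$. Each of the metrics $d$ satisfies $d(x,z)\ge10\eps$ for $z\notin U_x$, and
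\[
\bigl|\,d(y,z)^2-|\phi_x(y)-\phi_x(z)|^2\bigr|\le\xi\eps^2\qquad\text{for } y,z\in U_x .
\]
\end{lem}

\subsection{Samples and Delaunay complexes}

A \emph{sample} is a finite set $P\subset\M$ of \emph{sites} with weights $w_p\ge0$. In the unweighted case all $w_p$ vanish. The \emph{power} of $p$ at $x$ is $E_p(x)=d(x,p)^2+w_p$. (Weights are often subtracted instead, which is equivalent after adding a common constant.) The sample is \emph{$\eps$-dense} if $\min_pE_p\le\eps^2$ everywhere. A \emph{$(\mu,\eps)$-net} is an unweighted $\eps$-dense sample that is $\mu\eps$-separated, meaning that distinct sites are at least $\mu\eps$ apart. When $\mu=1$ we speak of an \emph{$\eps$-net}.

For $t\ge0$ put
\[
A_t(x)=\{p\in P: E_p(x)\le\min\nolimits_qE_q(x)+t\}.
\]
A set $\sigma\subset P$ is a \emph{Delaunay simplex} with \emph{centre} $x$ if $\sigma\subset A_0(x)$. It is \emph{$t$-power-protected} if it has a centre with $A_t(x)=\sigma$. The Delaunay simplices form the \emph{intrinsic} complex $\Del_\M(P)$ when $d$ is the intrinsic metric, and the \emph{restricted} complex when $d$ is the ambient metric. In (S), the \emph{tangential} complex is generated by the sets $\sigma$ that have a centre, for the powers in $\R^N$, on $T_p\M$ for some $p\in\sigma$.

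The \emph{thickness} of a Euclidean $m$-simplex is its least altitude divided by $m$ times its diameter. In (R) we measure it on the image of the simplex under $\phi_p$, for any vertex $p$.

\begin{de}[Gap]
A sample has \emph{gap} $t$ if $\#A_t(x)\le m+1$ for every $x\in\M$.
\end{de}

Protection constrains only the centres of the $m$-simplices, whereas the gap constrains every point.

\section{Delaunay structures with a gap}\label{sec:struct}

\subsection{Main structural result}

\begin{thm}[Triangulation from a gap]\label{thm:struct}
Let $0<\delta\le1$. Suppose that, in one of the metrics, $P$ is $\eps$-dense and has gap $\delta\eps^2$. If
\[
\eps\le10^{-3}\sqrt\delta\,\tau,
\]
then the following hold.
\begin{enumerate}
\item $|\Del_\M(P)|$ is homeomorphic to $\M$.
\item In (S), the intrinsic, restricted and tangential complexes are equal. This complex is embedded in $\R^N$, and the nearest point projection maps it homeomorphically onto $\M$.
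\item Every $m$-simplex has thickness at least $\delta/(11m)$. It is $\frac12\delta\eps^2$-power-protected in each metric, and in (S) also on the tangent space of each of its vertices.
\end{enumerate}
\end{thm}

In the rest of this section we take $\eps=1$, so that $\xi\le\delta/10$.

\subsection{Stability in Euclidean space}

\begin{lem}[Stability of a star]\label{lem:star}
Let $S\subset\R^m$ be finite, with powers $e_q(y)=|y-q|^2+w_q$, and define $A_t$ from these powers. Let $p\in S$, $\gamma>0$ and $W=\{y:p\in A_\gamma(y)\}$. Suppose that $W\subset B(p,2)$ and that $\#A_\gamma\le m+1$ on $W$. Let $\T$ consist of the sets $A_\gamma(y)$, $y\in W$, that have $m+1$ elements.
\begin{enumerate}
\item[(a)] Every $A_\gamma(y)$ with $y\in W$ is contained in a member of $\T$.
\item[(b)] Every $\sigma\in\T$ is affinely independent and has width at least $\gamma/4$ in every direction.
\item[(c)] Let $f_q:W\to\R$, $q\in S$, be continuous with $|f_q-e_q|\le\xi\le\gamma/2$. For each $\sigma\in\T$ there is a point of $W$ at which $f_q=f_p$ for $q\in\sigma$, and $f_q>f_p+\gamma-2\xi$ for $q\notin\sigma$.
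\end{enumerate}
\end{lem}

\begin{proof}
Let $\sigma=A_\gamma(y_0)$ with $y_0\in W$, and put
\begin{align*}
Y&=\{y:|e_q(y)-e_{q'}(y)|\le\gamma\text{ for all }q,q'\in\sigma\},\\
Y'&=\{y\in Y:e_r(y)>\min\nolimits_{q\in\sigma}e_q(y)+\gamma\text{ for all }r\notin\sigma\}.
\end{align*}
Differences of powers are affine, so $Y$ is closed and convex. The set $Y'$ is open in $Y$ and contains $y_0$. On $Y'$ we have $A_\gamma=\sigma$, so $Y'\subset W$. If $Y'\ne Y$, then some $y\in Y\setminus Y'$ is a limit of points of $Y'$. There $A_\gamma(y)\supsetneq\sigma$, and in particular $y\in W$.

If $\#\sigma\le m$, then $Y$ contains a line while $Y'$ is bounded. So $\sigma$ can be enlarged, and repeating this proves (a).

If $\#\sigma=m+1$, no enlargement is possible, so $Y=Y'\subset B(p,2)$. Since $Y$ contains no line, $\sigma$ is affinely independent. Let $y_1\in Y$ be the point where its powers are equal. If $\sigma$ has width $\omega$ in the unit direction $v$, then $y_1\pm(\gamma/2\omega)v\in Y$. Hence $\gamma/2\omega\le2$, which proves (b).

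For (c), send $y\in Y$ to the unique $y'$ for which $e_q(y')+(f_q-e_q)(y)$ is independent of $q\in\sigma$. This is a continuous map of $Y$ to itself, because $2\xi\le\gamma$. At a fixed point, given by Brouwer's theorem, the $f_q$ with $q\in\sigma$ agree. This point lies in $Y'$, which gives the inequality.
\end{proof}

\subsection{From charts to the manifold}

Fix $x\in\M$ and identify $U_x$ with its image under $\phi_x$. Let $S=P\cap U_x$ and let $e_q$ be the Euclidean powers in this chart. We write $A^e_t$ for the sets defined by them, and put $\gamma=\delta-2\xi\ge4\delta/5$.

\begin{lem}[Agreement of stars]\label{lem:local}
Assume the hypotheses of Theorem~\ref{thm:struct}, and let $p\in S$ with $|p|\le5$. Then Lemma~\ref{lem:star} applies. For each metric on $\M$, and also for the Euclidean metric of the chart, a set containing $p$ is a Delaunay simplex if and only if it is contained in a member of $\T$.
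\end{lem}

\begin{proof}
Let $|y|\le7$. In either metric, the sites outside $U_x$ are more than $2.9$ away from $y$, so their powers at $y$ exceed $8$. Lemma~\ref{lem:charts} and the hypotheses on $P$ therefore give
\begin{equation}\label{eq:local}
\min\nolimits_qe_q(y)\le1+\xi,\qquad\#A^e_\gamma(y)\le m+1\qquad(|y|\le7).
\end{equation}
If $|y-p|=2$, choose $q$ with $e_q(y)\le1+\xi$. The affine function $e_p-e_q$ is at most $w_p$ at $p$ and at least $w_p+2.9$ at $y$. It thus exceeds $\gamma$ at $y$ and beyond, along the ray from $p$. Hence $W\subset B(p,2)$, and Lemma~\ref{lem:star} applies.

Let $f_q$ be the powers in one of the metrics on $\M$. By part (c) of that lemma, each member of $\T$ is a Delaunay simplex. The sites outside $U_x$ do not interfere, since $f_p\le2$ on $W$.

Conversely, let $\sigma\ni p$ have centre $z$. In the chart at $z$ we see that $\min_qf_q(z)\le1+2\xi$. So all vertices of $\sigma$ are within $1.1$ of $z$. It follows that $z\in U_x$, $|z|\le7$ and $\sigma\subset A^e_{2\xi}(z)\subset A^e_\gamma(z)$. Now use part (a). For the Euclidean powers, (a) and (c) apply directly.
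\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:struct}]
\emph{Equality and quality.} Take $x=p$ in Lemma~\ref{lem:local}. In (S) it shows that the intrinsic and restricted stars of $p$ agree. The ambient power of $q\in S$ at a point of $T_p\M$ is $e_q+d_{\R^N}(q,T_p\M)^2$, and the added term is at most $(50/\tau)^2\le\xi$ by \eqref{eq:federer}. Sites outside $U_p$ are at least $8$ away from $W$. So, by parts (a) and (c) of Lemma~\ref{lem:star}, the sets containing $p$ that have a centre on $T_p\M$ are again those contained in members of $\T$. The three complexes are therefore equal.

Part (c) gives protection $\gamma-2\xi>\delta/2$ in every case. By part (b), the altitudes of an $m$-simplex in the chart are at least $\delta/5$. In (S) its altitudes in $\R^N$ are no smaller. The diameter is less than $2.2$, and the thickness bound follows.

\emph{The homeomorphism.} View a point of $|\Del_\M(P)|$ as a probability vector $\lambda$ supported on a simplex. Let $d$ now be the intrinsic metric in (R) and the ambient metric in (S). Say that $\lambda$ \emph{represents} $x$ if its support is within distance $4$ of $x$ and
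\[
\sum\nolimits_p\lambda_p\,\phi_x(p)=0 .
\]
This relation is closed in the compact space $|\Del_\M(P)|\times\M$. It therefore suffices to show that it is a bijection.

Fix $x$ and work in its chart. The function $g(y)=\min_qe_q(y)-|y|^2$ is a minimum of affine functions. It is nonnegative at $0$, and it is negative on $|y|=2$ by \eqref{eq:local}. So it attains its maximum at some $y^*$ with $|y^*|<2$, and optimality says that $0$ lies in the convex hull of $\sigma^*=A^e_0(y^*)$. The points of $\sigma^*$ have norm less than $3.1$. By Lemma~\ref{lem:local}, $\sigma^*$ is an affinely independent simplex of $\Del_\M(P)$. The barycentric coordinates of $0$ in $\sigma^*$ thus represent $x$.

Let $\lambda$ be any representative of $x$. By Lemma~\ref{lem:local} its support has a Euclidean centre $y'$. The function $\sum_p\lambda_p(e_p(y)-|y|^2)$ is constant in $y$, with value $g(y')\le g(y^*)$. Evaluating it at $y^*$ shows that the support lies in $\sigma^*$. So the representative is unique.

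Now fix $\lambda$, and let $x$ minimise $\sum_p\lambda_pd(\cdot,p)^2$ over $\M$. The support of $\lambda$ lies within distance $1$ of a centre, so the minimum is at most $1$. Hence one vertex is within $1$ of $x$, and all are within $3$. The first order condition at $x$ says that $\lambda$ represents $x$.

Finally, $\lambda$ represents no other point. In (R), a represented point is a critical point of the function just minimised. That function is strictly convex on the convex ball of radius $5$ about a vertex \cite{Ka77}. In (S), the point $\sum_p\lambda_pp\in\R^N$ lies on the normal space of a represented point $x$, at distance at most $4<\tau$ from it. So $x$ is its unique nearest point in $\M$ \cite[Theorem 4.8(12)]{Fe59}. In (S) the homeomorphism thus factors through the linear realisation in $\R^N$, which completes the proof of item 2.
\end{proof}

\section{Algorithm}\label{sec:algo}

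The input is a $(\mu,\eps)$-net $Q$ in one of the metrics, a $3\eps$-separated subset $Q_0\subset Q$ (possibly empty), and parameters $\rho\le\mu/10$ and $\delta$. The sites of $Q_0$ are \emph{fixed} and the others are \emph{free}. The algorithm runs in one of two modes: it either displaces the free sites or weights them.

We take $3\eps$ as the unit of length, and use the charts of Lemma~\ref{lem:charts} at scale $1$. Put
\begin{gather*}
\mu_0=\mu/3,\qquad\rho_0=\rho/9,\qquad\delta_0=10^7\delta,\\
\nu=\lfloor(41/\mu_0)^m\rfloor,\qquad K=2\ln(82/\mu_0),\qquad\Lambda=\frac{48Km}{\mu_0\rho_0}.
\end{gather*}

\subsection{Components of the algorithm}

Each $q\in Q$ has a current position $p_q$ and weight $w_q$, initially $q$ and $0$. We index powers by $Q$, so that $E_q=d(\cdot,p_q)^2+w_q$. To \emph{draw} a free site $q$ is to do the following, independently of all other draws.
\begin{itemize}
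\item \emph{Displacement mode.} Choose $v$ in the ball $|v|\le\rho_0/2$, with density proportional to $\exp(-2Km|v|/\rho_0)$, and set $p_q=\phi_q^{-1}(v)$.
\item \emph{Weight mode.} Choose $w_q\in[0,\rho_0]$ with density proportional to $\exp(Kmw_q/\rho_0)$.
\end{itemize}

\begin{de}[Conflict]
Let $N_q=\{r\in Q\cap U_q:|\phi_q(r)|<4\}$. Define $A^e_t$ from the powers $e_r(y)=|y-\phi_q(p_r)|^2+w_r$, $r\in N_q$. There is a \emph{conflict} at $q$ if, for some $y$ with $|y|\le1/2$, the set $A^e_{2\delta_0}(y)$ contains $q$ and at least $m+1$ free sites other than $q$.
\end{de}

\subsection{The resampling algorithm}

\begin{enumerate}
\item Draw every free site.
\item While there is a conflict at some $q\in Q$, redraw the free sites of $N_q$.
\item Output the current sample $P$.
\end{enumerate}

Testing for a conflict amounts to finitely many convex feasibility problems in $\R^m$. In (S) no geodesic distance is computed. As in \cite{BDG13a}, we need only the tangent spaces and the inverse projections $\phi_q^{-1}$, and the cost of projecting is linear in $N$.

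\section{Analysis of the algorithm}\label{sec:analysis}

\begin{thm}[Algorithm guarantee]\label{thm:algo}
For each $\mu\in(0,1]$ there is $c>0$, depending only on $\mu$, with the following property. Let $0<\rho\le\mu/10$ and
\[
\delta=(c\rho)^{m+1}m^{-m/2},\qquad\eps\le\sqrt\delta\,\tau .
\]
In either mode, the expected number of executions of Step 2 is at most $\#Q$. The output leaves $Q_0$ unchanged. It is obtained from $Q$ either by displacements of at most $\rho\eps$ alone, or by weights in $[0,\rho\eps^2]$ alone. It satisfies items 1 and 2 of Theorem~\ref{thm:struct}. Its $m$-simplices have thickness at least $\delta/m$ and are $\delta\eps^2$-power-protected, in all the senses of item 3.
\end{thm}

\begin{cor}[Refinement]\label{cor:refine}
There is an absolute constant $c>0$ such that every $\eps$-net $P_0$ with
\[
\eps\le c^m m^{-m/4}\tau
\]
extends to an unweighted $(\frac14,\eps)$-net $P\supset P_0$ that satisfies items 1 and 2 of Theorem~\ref{thm:struct}. Its $m$-simplices have thickness at least $c^mm^{-m/2}$ and are $c^mm^{-m/2}\eps^2$-power-protected.
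\end{cor}

\begin{proof}
Extend $P_0$ to a maximal $\eps/3$-separated set $Q$, which is an $\eps/3$-net. Apply Theorem~\ref{thm:algo} in displacement mode, with $Q_0=P_0$ and $\rho=1/10$. The output is $0.8\,\eps/3$-separated.
\end{proof}

We return to the unit $3\eps=1$. The hypothesis on $\eps$ gives $1\le10^{-3}\sqrt{\delta_0}\,\tau$, so $\xi\le\delta_0/10$. By taking $c$ small we may assume
\begin{equation}\label{eq:small}
m\delta_0\le10^{-5}\rho_0^2,\qquad20\sqrt m\,\delta_0\Lambda\le1 .
\end{equation}
Lemma~\ref{lem:charts} then has the following consequences. A draw moves a site by at most $\rho_0\le\mu_0/10\le1/30$. At all times $\min_qE_q\le0.15$ on $\M$. The sites of $Q$ in any $U_x$ are $\mu_0/2$-separated in the chart, so a volume comparison shows that there are at most $\nu$ of them.

\subsection{Termination of the algorithm}

We first show that a single power is not much more likely to fall just above a threshold than below it.

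\begin{lem}[Growth of the distribution]\label{lem:growth}
Let $r$ be a free site and let $d(z,r)\le6$. In displacement mode assume also $d(z,r)\ge\mu_0/4$. Put $F_r(t)=\Pr[E_r(z)\le t]$. For all $t$, and all $s$ with $\xi\le s\le1/\Lambda$,
\[
F_r(t+s)-F_r(t)\le\Lambda s\,\bigl(F_r(t)+1/\nu\bigr).
\]
\end{lem}

\begin{proof}
In displacement mode let $a=\phi_r(z)$, so that $|a|\ge\mu_0/5$. Translate the random vector $v$ by the distance $b=12s/\mu_0\le\mu_0/20$ in the direction of $a$. Since $|v|\le\mu_0/20$, this decreases $|a-v|^2$ by at least $b(0.3\mu_0-b)\ge3s$. So it decreases $E_r(z)$ by at least $3s-2\xi\ge s$.

Unless $|v|>\rho_0/2-b$, the translate is still in the ball, and the density changes by a factor of at most $e^{\Lambda s/2}\le1+\Lambda s$. Hence
\[
F_r(t+s)\le(1+\Lambda s)F_r(t)+\Pr[\,|v|>\rho_0/2-b\,].
\]
The shell in question occupies at most a fraction $2mb/\rho_0=\Lambda s/2K$ of the ball. Comparing it with the concentric ball of half the radius, its probability is at most
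\[
\frac{\Lambda s}{2K}\cdot\frac{e^{-Km+1/2}}{2^{-m}e^{-Km/2}}\le\Lambda s\,2^me^{-Km/2}\le\frac{\Lambda s}{\nu}.
\]
In weight mode, replace $w_r$ by $w_r-s$. The density again changes by a factor of at most $1+\Lambda s$, and $\Pr[w_r<s]\le(4s/\rho_0)e^{-Km/2}\le\Lambda s/\nu$.
\end{proof}

\begin{lem}[Conflicts are rare]\label{lem:rare}
After Step 1, the probability of a conflict at a given $q$ is at most $(C/\rho_0)^{m+1}m^{m/2}\delta_0$, where $C$ depends only on $\mu$.
\end{lem}

\begin{proof}
Condition on $p_q$ and $w_q$, and identify $U_q$ with its image under $\phi_q$. Let $\Omega$ be the unit ball of the chart. In displacement mode, remove from $\Omega$ the points at distance less than $\mu_0/4$ from $Q$. Put $s=20\sqrt m\,\delta_0$. For $z\in\Omega$ write $t=E_q(z)$, and let $D(z)$ be the following event: among the free sites $r\in N_q\setminus\{q\}$, all satisfy $E_r(z)>t-s$, and at least $m+1$ satisfy $|E_r(z)-t|<5\delta_0$.

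\emph{The event $D(z)$ is unlikely.} Let $\lambda=\sum_rF_r(t-s)$, the sum being over these free sites. Two applications of Lemma~\ref{lem:growth}, using \eqref{eq:small}, give
\[
\Pr[\,|E_r(z)-t|<5\delta_0\,]\le10\Lambda\delta_0\bigl(F_r(t)+1/\nu\bigr)\le20\Lambda\delta_0\bigl(F_r(t-s)+1/\nu\bigr).
\]
These probabilities sum to at most $20\Lambda\delta_0(\lambda+1)$. Once $m+1$ sites are singled out, the probability that all the remaining ones have power above $t-s$ is at most $e^{-\lambda+m+1}$. By independence,
\begin{equation}\label{eq:point}
\Pr[D(z)]\le\frac{\bigl(20\Lambda\delta_0(\lambda+1)\bigr)^{m+1}}{(m+1)!}\,e^{-\lambda+m+1}\le e\,(20e\Lambda\delta_0)^{m+1},
\end{equation}
where we used $(\lambda+1)^{m+1}/(m+1)!\le e^{\lambda+1}$. The number of neighbours of $q$ does not appear in this bound.

\emph{A conflict makes $D(z)$ hold on a set of volume at least $\frac23\delta_0^m$.} Suppose that $y$ witnesses a conflict, with free sites $r_1,\dots,r_{m+1}$. The site of least power at $y$ belongs to $N_q$. So $p_q$ and the $p_{r_i}$ are all within $1/2$ of $y$, and $|p_{r_i}-p_q|\le1$. Put
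\[
X=\{u\in[-1,1]^m:|\langle u,p_{r_i}-p_q\rangle|\le1\text{ for }i=1,\dots,m+1\}.
\]
This is an intersection of $2m+1$ origin-symmetric slabs, each of standard Gaussian measure at least $2/3$. By \v{S}id\'ak's inequality \cite{Si67}, the Gaussian measure of such an intersection is at least the product of the measures. Hence $\vol X\ge(2\pi)^{m/2}(2/3)^{2m+1}\ge2/3$.

Let $z\in y+\delta_0X$. Then $|e_{r_i}(z)-e_q(z)|\le4\delta_0$ for each $i$. For every $r\in N_q$ we have $|p_r-p_q|\le5$, so $e_r(z)-e_q(z)\ge-2\delta_0-10\sqrt m\,\delta_0$. Passing to the powers $E_r$ changes these differences by at most $2\xi$. So $D(z)$ holds, provided that $z\in\Omega$.

Clearly $|z|<1$. In displacement mode, $p_q$ and $p_{r_1}$ are at least $0.8\mu_0$ apart, and both have power at most $\min_rE_r(y)+3\delta_0$ at $y$. Thus $\min_rE_r(y)\ge0.16\mu_0^2-3\delta_0$. It follows from \eqref{eq:small} that $d(y,Q)\ge0.29\mu_0$ and $d(z,Q)\ge\mu_0/4$. So $z\in\Omega$.

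\emph{Conclusion.} Integrate \eqref{eq:point} over $\Omega$, whose volume is at most $(2\pi e/m)^{m/2}$. By Markov's inequality, the probability of a conflict is at most
\[
\tfrac32\,\delta_0^{-m}\,(2\pi e/m)^{m/2}\,e\,(20e\Lambda\delta_0)^{m+1}.
\]
Since $\Lambda$ is a constant multiple of $m/\rho_0$, this is the stated bound.
\end{proof}

We use the theorem of Moser and Tardos \cite{MT10} in the following form. Suppose that finitely many events are determined by independent variables, that each has probability at most $1/(e\nu)$, and that each shares variables with at most $\nu-1$ others. Repeatedly resample the variables of an event that currently holds. Then the expected number of resamplings, until no event holds, is at most the number of events divided by $\nu-1$.

Conflicts at $q$ and $q'$ share a variable only if $N_q\cap N_{q'}\ne\emptyset$, and then $q'\in U_q$. The bound of Lemma~\ref{lem:rare} equals $10^7(9Cc)^{m+1}$, which is at most $1/(e\nu)$ when $c$ is small. This proves the termination claim of Theorem~\ref{thm:algo}.

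\subsection{Output quality}

Suppose that $\#A_{\delta_0}(z)\ge m+2$ for the output $P$ and some $z\in\M$. These sites have current positions within $0.4$ of $z$, so at most one of them is fixed. Let $q$ be the fixed one if there is one, and any of them otherwise. They all belong to $N_q$, and $y=\phi_q(z)$ has $|y|\le1/2$. Since $\delta_0+2\xi\le2\delta_0$, they all belong to $A^e_{2\delta_0}(y)$. This is a conflict at $q$, which is impossible.

Hence $P$ is $1$-dense and has gap $\delta_0$. Theorem~\ref{thm:struct} applies at scale $1=3\eps$ with parameter $\delta_0=10^7\delta$, and gives the remaining claims of Theorem~\ref{thm:algo}. \qed

\section{Conclusions}

A sampling radius of $m^{-O(m)}\tau$ suffices for a protected intrinsic Delaunay triangulation, whether the given net is refined, perturbed or weighted. For weights of amplitude $\rho\in[2^{-m},m^{-12}]$, Theorems~\ref{thm:algo} and~\ref{thm:lower} together show that $\rho^{\Theta(m)}$ is the optimal order of the protection. It is also the optimal order of the sampling radius at which the Delaunay complexes can be made to coincide.

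Two questions are left open. For displacements in the same range, the optimal order lies between $\rho^{O(m)}$ and $\rho^{\Omega(\log m)}$, and we expect the former to be the truth. Our obstructions also say nothing about constant $\rho$, or about freely chosen samples. In particular, we do not know whether every manifold carries some Delaunay triangulation whose protection is polynomial in $1/m$.

\appendix

\section{An obstruction to polynomial bounds}\label{app:lower}

\begin{thm}[Limits of weighting and perturbation]\label{thm:lower}
Let $m$ be sufficiently large, $2^{-m}\le\rho\le m^{-12}$ and $\eps\le\tau/100$. Let $\M\subset\R^{2m}$ be the product of one circle of radius $\tau$ and $m-1$ circles of radius $\tau/\rho$, a flat torus of reach $\tau$. Consider one of the following kinds of modification.
\begin{enumerate}
\item[(a)] Weights in $[0,\rho\eps^2]$, without displacements. Put $L=\lfloor m/4\rfloor$.
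\item[(b)] Displacements of at most $\rho\eps$, with or without such weights. Put $L=\lfloor\log_3(m/2)\rfloor$.
\end{enumerate}
Let $\delta_*=\rho^{L/8}$. There is a $(\frac18,\eps)$-net $Q$ such that, for every modification $P$ of $Q$, some $m$-simplex of $\Del_\M(P)$ is not $\delta_*\eps^2$-power-protected. If $\eps\ge\sqrt{\delta_*}\,\tau$, this simplex does not belong to the restricted Delaunay complex.
\end{thm}

Choose $h\in[\frac12\rho^{1/4},\rho^{1/4}]$ so that $1/(16h)$ is an integer, and put $\theta=1000mh$. Then $h\le m^{-3}$ and $\theta\le\rho^{1/8}$. Constants in $O(\cdot)$ are absolute, and $o(\cdot)$ refers to $m\to\infty$.

\subsection{A system of inequalities}

For an affine function $g$, let $\|g\|$ be its maximum modulus on the cube where all variables lie in $[-1,1]$. This is the sum of the moduli of its coefficients, including the constant term.

A \emph{dial} consists of two variables $u,t$ and an affine function $Z$. The latter is either $1$ or $3+x_i$, where $x_i$ is a variable of another dial, so $1\le Z\le4$ on the cube. The \emph{rows} of the dial are the affine functions
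\[
R_b=t-2bu+b^2Z,\qquad b\text{ an odd multiple of }h,\quad|b|\le\tfrac18+h .
\]
A \emph{setting} is an even multiple $s$ of $h$ with $|s|\le1/8$. It \emph{selects} the rows $R_{s-h}$ and $R_{s+h}$. Solving these two equations shows that
\begin{equation}\label{eq:dial}
|R_{s\pm h}|\le r\quad\Longrightarrow\quad|u-sZ|\le r/h,\quad|t-(s^2-h^2)Z|\le r/h .
\end{equation}

We arrange dials in blocks $1,\dots,L$, and define one further affine function $\ell$. Let $U_j$ be the sum of the variables $u$ in block $j$, and put $U_{L+1}=1$.
\begin{itemize}
\item In case (a), each block is a single dial with $Z=1$, and $\ell=m^{-1}\sum_{j\le L}\theta^{j-1}U_j$.
\item In case (b), block $j$ has one dial with $Z=1$, and one dial with $Z=3+x_i$ for each variable $x_i$ of the later blocks. We put $\ell=U_1/m$.
\end{itemize}
The number $n$ of variables is $2L$ in case (a) and $3^L-1$ in case (b). So $n\le m/2$, and there are at most $m/h$ rows.

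\begin{lem}[Tuning]\label{lem:tune}
Replace each row $R$ by an affine function $\tilde R$ with $\|\tilde R-R\|\le h^2$, and likewise replace $\ell$ by $\tilde\ell$. In case (a) assume that the differences are constants. Then the dials can be set so that the selected $\tilde R$ have a common zero $x\in[-1,1]^n$, the other $\tilde R$ are positive at $x$, and $0<\tilde\ell(x)\le2\theta^L/m$.
\end{lem}

\begin{proof}
Fix settings for blocks $1,\dots,j$, and fix values in $[-1,1]$ for the variables of the later blocks. The unperturbed selected rows vanish at a unique point, whose coordinates in blocks $1,\dots,j$ lie in $[-\frac12,\frac12]$. By \eqref{eq:dial} and $|s|\le1/8$, this triangular system has an inverse of norm at most $2/h$ in the maximum norm. The contraction principle therefore gives a unique zero of the selected $\tilde R$, within $2h$ of the unperturbed zero in every coordinate. It is an affine function $\Phi_j$ of the later variables.

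When all dials are set, we obtain a point $x$ of the cube. For a dial with setting $s$, the expression $R_b(x)-Z(x)((b-s)^2-h^2)$ is affine in $b$, and has modulus at most $h^2$ at $b=s\pm h$. So an unselected row, for which $D=|b-s|\ge3h$, satisfies
\[
\tilde R_b(x)\ge(D^2-h^2)-Dh-h^2>0 .
\]
It remains to choose the settings so that $\tilde\ell(x)$ is small and positive.

\emph{Case (a).} The value $u_j$ of the $j$th dial depends only on its own setting, and is within $h$ of it. So $u_j$ can be placed within $2h$ of any number in $[-\frac18,\frac18]$. Write $m\tilde\ell-\theta^L=r_0+\sum_j\theta^{j-1}u_j$, where $|r_0|\le1/8$. Successively choose $u_j$ within $2h$ of $-r_{j-1}/\theta^{j-1}$, and put $r_j=r_{j-1}+\theta^{j-1}u_j$. Then $|r_j|\le2h\theta^{j-1}\le\theta^j/8$. For $j=L$ this is the claim.

\emph{Case (b).} Let $\Phi_0$ be the identity. We set the blocks in order, so that for $j=0,\dots,L$,
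\begin{equation}\label{eq:inv}
m\,\tilde\ell\circ\Phi_j=\theta^j(U_{j+1}+g_j),\qquad\|g_j\|\le1/100 .
\end{equation}
This holds for $j=0$, and for $j=L$ it gives the claim. Assume it for $j-1$.

By uniqueness, $\Phi_j=\Phi_{j-1}\circ\Psi$, where $\Psi$ expresses the variables of block $j$ in terms of the later ones. The map $\Psi$ is within $2h$ of the substitution $\Psi^0$ given by $u=sZ$, $t=(s^2-h^2)Z$. The functions $Z$ of block $j$ form a basis of the affine functions of the later variables, and the coefficients of any $g$ in this basis have modulus at most $3\|g\|$. Writing $s_Z$ for the settings, we get
\[
(U_j+g_{j-1})\circ\Psi^0=\sum\nolimits_Z\bigl[s_Z+\alpha_Zs_Z+\beta_Z(s_Z^2-h^2)+r_Z\bigr]Z .
\]
Here $|\alpha_Z|,|\beta_Z|\le0.01$ and $|r_Z|\le0.03$, and these numbers do not depend on the settings of block $j$.

As $s_Z$ runs over $[-\frac18,\frac18]$, the bracket is $2$-Lipschitz and covers $[-0.09,0.09]$. The coefficients of $\theta U_{j+1}$ have modulus at most $3m\theta\le0.09$. So each can be matched to within $2h$ by a setting, with a total error of norm at most $8mh$. Replacing $\Psi^0$ by $\Psi$ adds at most $2h\|U_j+g_{j-1}\|\le2mh$. Since $10mh=\theta/100$, this proves \eqref{eq:inv}.
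\end{proof}

\subsection{Realising the system by a net}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $\eps=3$, so that $\tau\ge300$. We use flat coordinates $\R^m=\R^n\times\R^k$ near a point of $\M$, where $k=m-n\ge m/2$. The last coordinate runs along the circle of radius $\tau$.

\emph{The net.} Let $a_1,\dots,a_k$ be the standard basis of $\R^k$ and let $a_0=-a_1$. These $k+1$ points are sites, which we call \emph{anchors}. For each row $R$, and for $R=\ell$, add the site
\[
p_R=(-\tfrac14\nabla R,\;v_R),\qquad\text{with }|v_R|\text{ chosen so that }|p_R|^2=1+\frac{R(0)}{2m}.
\]
Since $|\nabla R|\le2$ and $0\le R(0)\le1$, we have $0.86\le|v_R|\le1.01$. Give $v_\ell$ the direction $-a_k$. Give the other $v_R$ directions orthogonal to $a_k$, at distance at least $1/2$ from each other and from the anchors. This is possible because a maximal $\frac12$-separated subset of the sphere $S^{k-2}$ has at least $2^{k-2}$ elements, while there are at most $2m\,2^{m/4}$ rows.

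Complete $Q$ by a maximal $1$-separated subset of $\M\setminus B(0,2)$. Then $Q$ is $3$-dense and $\frac38$-separated.

\emph{An unprotected simplex.} At the point $y=(x,z)/m$, the quantity $2m(e_p(y)-|y|^2-1)$ equals
\[
R(x)-4\langle v_R,z\rangle\quad\text{for }p=p_R,\qquad\qquad-4\langle a_j,z\rangle\quad\text{for }p=a_j .
\]
A modification of the sites adds to each of these an affine function of $(x,z)$ of norm $O(m\rho)$, which is constant in case (a). From now on $e_p$ denotes the modified power.

The unmodified anchors have equal powers exactly when $z=0$, and this system has a bounded inverse in the maximum norm. So the modified anchors have equal powers on the graph of an affine function $z=z(x)$, with $|z(x)|_\infty=O(m\rho)$ on the cube. On this graph, the function $\tilde R=2m(e_{p_R}-e_{a_0})$ of $x$ satisfies
\[
\|\tilde R-R\|=O(m^{3/2}\rho)\le h^2 .
\]
In case (a), both $z(x)$ and $\tilde R-R$ are constant.

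Apply Lemma~\ref{lem:tune}. Let $\sigma$ consist of the anchors and the sites of the selected rows, so that $\#\sigma=m+1$. At $y=(x,z(x))/m$ these sites have equal powers, and the other $p_R$ have larger powers. So do the remaining sites of $Q$, since $|y|\le m^{-1/2}$. Thus $\sigma\in\Del_\M(P)$. Its centre is unique, because the linear system that defines it is nonsingular. There the power of $p_\ell$ exceeds that of $\sigma$ by
\[
\eta=\tilde\ell(x)/2m\le\delta_*/m^2 .
\]
This proves the first assertion.

\emph{The restricted complex.} Write $p_\ell=\sum_{p\in\sigma}\lambda_pp$ with $\sum_p\lambda_p=1$, using the modified positions. Then $e_{p_\ell}-\sum_p\lambda_pe_p$ is constant, and equal to $\eta$.

Before the modification, the matrix with rows $p-a_0$, $p\in\sigma\setminus\{a_0\}$, is block triangular. By the two eliminations above, its inverse has norm $O(\sqrt m/h)$ in the maximum norm. The modification changes the matrix by $O(\sqrt m\rho)$, so this bound persists. Hence $\sum_p|\lambda_p|=O(m/h)$, and $\rho\sum_p|\lambda_p|=o(1)$.

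Let $\beta=|v_\ell|$. Up to $O(\rho)$, the last coordinate is $-\beta$ for $p_\ell$, it is $1$ for $a_k$, and it is $0$ for the other vertices of $\sigma$. Therefore $\lambda_{a_k}=-\beta+o(1)$.

Suppose that $\sigma$ has a centre $y'$ for the ambient metric. By density, $y'$ is at bounded distance from the origin. Let $t$ be its last coordinate. The ambient power at $y'$ of a site $p\in\sigma\cup\{p_\ell\}$ with last coordinate $t_p$ is
\[
e_p(y')-G(t-t_p)+O(\rho^2/\tau^2),\qquad G(s)=s^2-4\tau^2\sin^2(s/2\tau).
\]
For bounded $s$, both $G$ and $G'$ are $O(\tau^{-2})$. So the ambient power of $p_\ell$ exceeds that of $\sigma$ by
\[
\eta-\bigl[G(t+\beta)+\beta G(t-1)-(1+\beta)G(t)\bigr]+o(\tau^{-2}).
\]
The bracket is the integral of $G''$ against the tent function on $[t-1,t+\beta]$ that has height $\beta$ at $t$. Since $G''(s)=2-2\cos(s/\tau)\ge s^2/2\tau^2$ there, the bracket is at least a positive absolute constant times $\tau^{-2}$. If $\eps\ge\sqrt{\delta_*}\,\tau$, then $\eta\le9/(m\tau)^2=o(\tau^{-2})$. The excess is then negative, so $y'$ is not a centre.
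\end{proof}

\subsection{Sharpness of the structural result}

The square root in Theorem~\ref{thm:struct} cannot be improved. Take the product of a circle of radius $\tau$ with a much larger circle, and sample it by the lattice generated by $(a/2,\pm b/2)$. Here $a/\tau$ is small, $b=a-a^3/(200\tau^2)$, and the lengths of the circles are multiples of $a$ and $b$ respectively. The sample is $\eps$-dense for $\eps=a$.

The lattice is nearly square, so four sites can have nearly least power at a point only if they form a fundamental rhombus. The sum of the intrinsic powers at the ends of its long diagonal exceeds the sum for its short diagonal by the constant $(a^2-b^2)/2$. Hence the sample has gap $(a^2-b^2)/5$, which is of order $\eps^4/\tau^2$, and the long diagonal is not an intrinsic Delaunay edge. But $2\tau\sin(a/4\tau)<b/2$, so the midpoint of the rhombus is a centre for the long diagonal in the ambient metric. The two complexes thus differ, although $\eps=O(\sqrt\delta\,\tau)$.

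\section{Estimates for the charts}\label{app:charts}

\begin{proof}[Proof of Lemma~\ref{lem:charts}]
Put $r=10\eps\le\tau/100$.

In (R), $\phi_x$ maps $U_x$ onto $B(0,r)$. A shortest path between $y,z\in U_x$ stays within $2r$ of $x$. By Rauch's comparison theorem,
\[
\frac{\sin(2r/\tau)}{2r/\tau}\le\frac{d(y,z)}{|\phi_x(y)-\phi_x(z)|}\le\frac{\sinh(r/\tau)}{r/\tau}.
\]
The squared distances therefore differ by at most $(4r^2/3\tau^2)(2r)^2<10^5\eps^4/\tau^2$.

In (S), the projection is a diffeomorphism of $U_x$ onto an open set containing $B(0,9\eps)$, by \cite[Lemmas B.4 and 3.8]{BDG13a}, and it does not increase lengths. Federer's inequality \cite[Theorem 4.8(7)]{Fe59} states that
\begin{equation}\label{eq:federer}
d_{\R^N}(y,T_x\M)\le|y-x|^2/2\tau\qquad(x,y\in\M).
\end{equation}
Hence $0\le|y-z|^2-|\phi_x(y)-\phi_x(z)|^2\le r^4/\tau^2$ on $U_x$. Finally, the intrinsic distance satisfies $s\le d_\M(y,z)\le2\tau\arcsin(s/2\tau)$, where $s=|y-z|\le2r$ \cite[Lemma 3]{BLW19}. So $d_\M(y,z)^2-s^2\le s^4/10\tau^2$. The two errors together are less than $10^5\eps^4/\tau^2$.
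\end{proof}

\begin{thebibliography}{MPVX15}\small
\bibitem[AL22]{AL22} D.~Attali and A.~Lieutier. Flat Delaunay complexes for homeomorphic manifold reconstruction. arXiv:2203.05943.
\bibitem[AZ99]{AZ99} N.~Amenta and G.~M. Ziegler. Deformed products and maximal shadows of polytopes. \emph{Contemp. Math.} 223, 1999.
\bibitem[BDG13a]{BDG13a} J.-D. Boissonnat, R.~Dyer and A.~Ghosh. Constructing intrinsic Delaunay triangulations of submanifolds. arXiv:1303.6493.
\bibitem[BDG13b]{BDG13b} J.-D. Boissonnat, R.~Dyer and A.~Ghosh. The stability of Delaunay triangulations. arXiv:1304.2947.
\bibitem[BDG14]{BDG14} J.-D. Boissonnat, R.~Dyer and A.~Ghosh. Delaunay stability via perturbations. arXiv:1310.7696.
\bibitem[BDG15]{BDG15} J.-D. Boissonnat, R.~Dyer and A.~Ghosh. A probabilistic approach to reducing the algebraic complexity of computing Delaunay triangulations. arXiv:1505.05454.
\bibitem[BDG18]{BDG18} J.-D. Boissonnat, R.~Dyer and A.~Ghosh. Delaunay triangulation of manifolds. \emph{Found. Comput. Math.} 18, 2018. arXiv:1311.0117.
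\bibitem[BDGO17]{BDGO} J.-D. Boissonnat, R.~Dyer, A.~Ghosh and S.~Oudot. Only distances are required to reconstruct submanifolds. arXiv:1410.7012.
\bibitem[BG14]{BG14} J.-D. Boissonnat and A.~Ghosh. Manifold reconstruction using tangential Delaunay complexes. \emph{Discrete Comput. Geom.} 51, 2014.
\bibitem[BLW19]{BLW19} J.-D. Boissonnat, A.~Lieutier and M.~Wintraecken. The reach, metric distortion, geodesic convexity and the variation of tangent spaces. \emph{J. Appl. Comput. Topol.} 3, 2019.
\bibitem[CDE+00]{CDEFT} S.-W. Cheng, T.~K. Dey, H.~Edelsbrunner, M.~A. Facello and S.-H. Teng. Sliver exudation. \emph{J. ACM} 47, 2000.
\bibitem[CKW20]{CKW20} A.~Choudhary, S.~Kachanovich and M.~Wintraecken. Coxeter triangulations have good quality. \emph{Math. Comput. Sci.} 14, 2020.
\bibitem[dS08]{dS08} V.~de Silva. A weak characterisation of the Delaunay triangulation. \emph{Geom. Dedicata} 135, 2008.
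\bibitem[DVW15]{DVW15} R.~Dyer, G.~Vegter and M.~Wintraecken. Riemannian simplices and triangulations. \emph{Geom. Dedicata} 179, 2015.
\bibitem[Fed59]{Fe59} H.~Federer. Curvature measures. \emph{Trans. Amer. Math. Soc.} 93, 1959.
\bibitem[Kar77]{Ka77} H.~Karcher. Riemannian center of mass and mollifier smoothing. \emph{Comm. Pure Appl. Math.} 30, 1977.
\bibitem[Kho26]{Kh26} M.~Khoury. Improved sampling bounds for restricted Delaunay triangulations via sphere sections. arXiv:2612.03191.
\bibitem[KK82]{KK82} N.~Karmarkar and R.~M. Karp. The differencing method of set partitioning. Technical report, UC Berkeley, 1982.
\bibitem[MPVX15]{MPVX15} G.~L. Miller, R.~Peng, A.~Vladu and S.~C. Xu. Improved parallel algorithms for spanners and hopsets. \emph{SPAA}, 2015.
\bibitem[MPX13]{MPX13} G.~L. Miller, R.~Peng and S.~C. Xu. Parallel graph decompositions using random shifts. \emph{SPAA}, 2013.
\bibitem[MT10]{MT10} R.~A. Moser and G.~Tardos. A constructive proof of the general Lov\'asz local lemma. \emph{J. ACM} 57, 2010.
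\bibitem[She26]{Sh26} J.~R. Shewchuk. Better sampling bounds for restricted Delaunay triangulations and a star-shaped property for restricted Voronoi cells. arXiv:2603.19826.
\bibitem[\v{S}id67]{Si67} Z.~\v{S}id\'ak. Rectangular confidence regions for the means of multivariate normal distributions. \emph{J. Amer. Statist. Assoc.} 62, 1967.
\end{thebibliography}

\end{document}
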